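\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cangle}{\overline{\angle}}
\newcommand{\core}{\operatorname{core}}

\begin{document}

\title[CAT(0) boundaries under quasi-isometries]{Scale-by-scale local connectivity of CAT(0) boundaries under quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for CAT(0) groups without $3$-flats, a scale-by-scale form of local connectivity of the boundary is a quasi-isometry invariant. It fails exactly when the group is coarsely separated by a linearly flasque set, and then no boundary of the group is locally connected. For the same groups, whether the limit set of a subgroup lies in a Tits ball of radius less than $\pi$ does not depend on the CAT(0) space.
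\end{abstract}

\maketitle

\section{Introduction}

A group can act geometrically (properly, cocompactly and by isometries) on many CAT(0) spaces; see \cite{BH99} for background. These spaces are quasi-isometric, but Croke and Kleiner \cite{CK00} showed that their boundaries need not be homeomorphic. The shape \cite{Be96} and the dimension \cite{GO07} of the boundary survive. Local properties are much harder to compare, because a quasi-isometry induces no map of boundaries. Indeed, Staley \cite{St09} showed that the image of a single geodesic ray can accumulate on any finite dimensional continuum.

A basic question is whether a group can have one boundary which is locally connected and another which is not (see \cite{Da18}). The known results concern special classes. Boundaries of one-ended hyperbolic groups are locally connected \cite{BM91,Sw96}. Mihalik and Ruane \cite{MR99,MR01} found splittings which prevent every boundary from being locally connected. Complete criteria are known for right-angled Coxeter groups without $3$-flats \cite{CM12} and for groups with isolated flats \cite{HR21}.

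We treat all CAT(0) groups without $3$-flats, that is, without isometrically embedded copies of $\mathbb{R}^3$. By a {\em model} we mean a noncompact proper CAT(0) space $X$ which admits a geometric action. Fix a basepoint $p$. If the rays from $p$ to $\xi,\xi'\in\partial X$ are at distance $1$ at time $t$, put $d_\partial(\xi,\xi')=1/t$. This is a metric inducing the cone topology \cite{OS15,Mo16}.

\begin{definition}
$\partial X$ has the {\em halving property} if for every $\delta>0$ the following holds for all sufficiently small $\rho$. Whenever $d_\partial(\xi,\xi')\le\rho$, there is a chain $\xi=\xi_0,\xi_1,\dots,\xi_m=\xi'$ within distance $\delta$ of $\xi$, with $d_\partial(\xi_i,\xi_{i+1})\le\rho/2$.
\end{definition}

Local connectivity is the same statement with arbitrarily fine chains in place of $\rho/2$-chains, so it implies the halving property. Our main result is the following:

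\begin{theorem}\label{T:Main}
Let $X$ and $Y$ be quasi-isometric models, and suppose $X$ has no $3$-flat. Then $\partial X$ has the halving property if and only if $\partial Y$ does. In particular, if the property fails for one boundary of such a group, then no boundary of the group is locally connected.
\end{theorem}

The spaces may have any dimension and need not be polyhedral, the flats need not be periodic, and the quasi-isometry need not be equivariant. The proof identifies the failure of the halving property with a coarse separation property of the group (Theorem \ref{T:impliesMain}). The theorem falls short of the invariance of local connectivity itself, since we do not know whether the halving property implies it.

The {\em limit set} of a subgroup is the set of boundary points at which one of its orbits accumulates. Limit sets are already sensitive to the action for $F_2\times\mathbb{Z}$ \cite{BR96}. Our method gives a restriction on how they can change:

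\begin{theorem}\label{T:Limit}
Let $G$ act geometrically on models $X$ and $Y$ without $3$-flats, and let $C$ be any subgroup. If the limit set of $C$ in $\partial Y$ lies in a Tits ball of radius less than $\pi$, then so does its limit set in $\partial X$.
\end{theorem}

Several ideas below are borrowed. The halving property and Lemma \ref{L:uniform} are modeled on condition $(\ddagger)$ of Bestvina and Mess \cite{BM91}. Separation by Tits balls appears in work of Geoghegan and Swenson \cite{GS19}. Top dimensional (co)homology is used to extend geodesics in \cite{GO07} and \cite{BKS16}. Flasque spaces and the associated Eilenberg swindle come from coarse geometry \cite{Ro96}, and the choice of a good time in Proposition \ref{P:subgroup} is in the spirit of \cite{KM99}.

We write $|x|=d(p,x)$. Closed balls and closed neighborhoods are denoted by $B_r(x)$ and $N_r(S)$, and Alexandrov and comparison angles by $\angle_x$ and $\cangle_x$. We use throughout the theorem of \cite{GO07} that a model is {\em almost geodesically complete}: there is a $D$ such that for all $x,y$, some ray from $x$ meets $B_D(y)$.

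Section \ref{S:narrow} translates the halving property into a statement about separating $X$. Section \ref{S:cycles} uses cycles to find, near a separating set, a subset in which geodesics can be approximately extended. Section \ref{S:main} proves Theorem \ref{T:Main}, assuming a result on two dimensional spaces, and Section \ref{S:limit} proves Theorem \ref{T:Limit}. After some remarks in Section \ref{S:Remarks}, the two dimensional result is proved in Section \ref{S:two}.

\section{Narrow cones and the halving property}\label{S:narrow}

In this section and the next, $X$ is any model, and $G$ acts on it geometrically.

\begin{definition}
A nonempty set $S\subset X$ {\em coarsely separates} $X$ if, for some $R$, the set $X-N_R(S)$ is a disjoint union of two open sets, each containing points arbitrarily far from $S$. It is {\em linearly flasque} if there are $L\ge1$ and $\psi\colon S\times[0,\infty)\to S$ with $\psi(x,0)=x$ and
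\[
d\bigl(\psi(x,s),\psi(y,t)\bigr)\le L\bigl(d(x,y)+|s-t|+1\bigr),\qquad |x|+t\le L\bigl(|\psi(x,t)|+1\bigr).
\]
\end{definition}

Both properties are preserved by quasi-isometries, and by replacing $S$ with a set at finite Hausdorff distance.

For $a\in X$ let $b_a=d(a,\cdot)-d(a,p)$. For $a\in\partial X$ let $b_a$ be the Busemann function vanishing at $p$. A geodesic is {\em $a$-ascending} if $b_a$ increases along it at unit speed. For $\eta\in\partial X$, let $\phi_\eta(x,t)$ be the point at distance $t$ along the ray from $x$ to $\eta$. This map is $1$-Lipschitz in each variable. Applying almost geodesic completeness to points tending to $\eta$ shows that an $\eta$-ascending ray starts within $D$ of any given point.

Given $a\in X\cup\partial X$, $q\in X$ and $0<\epsilon<1$, put
\begin{equation}\label{E:g}
g(x)=b_a(x)-b_a(q)-(1-\epsilon)\,d(q,x).
\end{equation}
This function is $2$-Lipschitz, and it increases at rate at least $\epsilon$ along $a$-ascending geodesics.

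\begin{definition}
If $a=\eta\in\partial X$ and $r\ge0$, the set $J=\{g\le r\}$ is a {\em narrow cone} about $\eta$. We say that $X$ is {\em narrowly separated} if some narrow cone coarsely separates it.
\end{definition}

Thus a narrow cone omits the directions almost opposite to $\eta$. Euclidean space is not narrowly separated, while the product of a trivalent tree with $\mathbb{R}$ is. For $x\notin J$ we have
\[
\tfrac12\bigl(g(x)-r\bigr)\le d(x,J)\le\tfrac1\epsilon\bigl(g(x)-r\bigr).
\]
In particular, changing $q$ or $r$ moves $J$ a finite Hausdorff distance.

\begin{proposition}\label{P:flasque}
Narrow cones are linearly flasque.
\end{proposition}

\begin{proof}
Take $\psi=\phi_\eta$, and assume $q=p$. If $x\in J$ and $y=\phi_\eta(x,t)$, then $-2|y|\le g(y)\le r-\epsilon t$. Hence $y\in J$ and $|x|+t\le|y|+2t\le(1+4/\epsilon)|y|+2r/\epsilon$.
\end{proof}

\begin{lemma}\label{L:uniform}
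Suppose $X$ is not narrowly separated. Given $\epsilon$, $r$ and $D'$, there is a $\Lambda$ with the following property. Let $q\in X$ and $a\in X\cup\partial X$ with $d(q,a)\ge\Lambda$. Then the terminal points of any two $a$-ascending segments of length $\Lambda$ starting in $B_{D'}(q)$ are joined by a path in $B_{\Lambda+D'}(q)$ on which the function \eqref{E:g} exceeds $r$.
\end{lemma}

\begin{proof}
Otherwise, for each integer $\Lambda=k$ choose a counterexample $q_k,a_k$ with segments $c_k,c_k'$ and function $g_k$. After translating by $G$ and passing to a subsequence, $q_k\to q$, $a_k\to\eta\in\partial X$, the segments converge to $\eta$-ascending rays $c,c'$, and $g_k\to g$ uniformly on compact sets.

Along both rays $g\to\infty$. Since $\{g\le r\}$ does not coarsely separate, their tails lie in one component of the open set $\{g>r\}$. So for some $T$, a path in this set joins $c(T)$ to $c'(T)$. For large $k$, connect its ends to $c_k(T)$ and $c_k'(T)$ by short geodesics, and continue to the ends of $c_k$ and $c_k'$. The resulting path lies in $B_{k+D'}(q_k)\cap\{g_k>r\}$, a contradiction.
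\end{proof}

\begin{proposition}\label{P:halving}
$\partial X$ has the halving property if and only if $X$ is not narrowly separated.
\end{proposition}

\begin{proof}
Suppose first that the halving property holds and that a narrow cone $J=\{g\le r\}$ about $\eta$ coarsely separates. Increasing $r$, we have $X-J=U\sqcup V$, where $U$ and $V$ are open and contain points arbitrarily far from $J$. They therefore contain $\eta$-ascending rays $c\subset U$ and $c'\subset V$. Extend these backwards to lines using $\phi_\eta$, so that $d(c(-t),c'(-t))$ is bounded for $t\ge0$.

Choose $p_k\in Gp$ at bounded distance from $c(-k)$. The rays from $p_k$ to $c(\infty)$ and $c'(\infty)$ stay uniformly close to $c(t-k)$ and $c'(t-k)$, and hence to each other for $t\le k$. In the metric based at $p_k$, their endpoints are thus at distance $O(1/k)$. Let $\lambda=6/\epsilon$. Applying the halving property a fixed number of times, we join these two rays by a chain of rays from $p_k$ such that consecutive rays are within $1$ at time $\lambda k$, and all are within $1$ of the first ray at a time $T_k\le k$, where $T_k\to\infty$.

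Along each ray $e$ of the chain, $b_\eta$ increases by $T_k-O(1)$ on $[0,T_k]$. By convexity, for large $k$ it increases by at least $(1-\epsilon/2)\lambda k$ on $[0,\lambda k]$. Therefore
\[
g\bigl(e(\lambda k)\bigr)\ge-k+(1-\tfrac\epsilon2)\lambda k-(1-\epsilon)(\lambda+1)k-O(1)\ge k-O(1).
\]
For large $k$, the polygon through the points $e(\lambda k)$ then gives a path from $c(\lambda k-k)$ to $c'(\lambda k-k)$ which misses $J$. This is a contradiction.

Conversely, suppose $X$ is not narrowly separated. Fix $\epsilon$, and take $\Lambda$ from Lemma \ref{L:uniform} with $r=2D+1$ and $D'=4D+2$. Consider triples $(c,c',t)$, where $c,c'$ are rays from $p$, $t\ge\Lambda$, and $d(c(t),c'(t))\le D'$. With $a=p$ and $q=c(t)$, the lemma gives a path from $c(t+\Lambda)$ to $c'(t+\Lambda)$. Choose points $x_0,\dots,x_m$ along it, from end to end, at most $1$ apart. Choose rays $c_i$ from $p$ meeting $B_D(x_i)$, with $c_0=c$ and $c_m=c'$, and put $t_i=|x_i|$. Since $d(c_i(t_i),x_i)\le2D$, each $(c_i,c_{i+1},t_i)$ is again such a triple, and
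\begin{equation}\label{E:step}
(1-\epsilon)\,d\bigl(c(t),c_i(t_i)\bigr)+1\le t_i-t\le\Lambda+D'.
\end{equation}

Now let $c,c'$ have endpoints at distance at most $\rho=1/R$, with $R$ large. Start with $(c,c',R)$, and keep subdividing in this way every triple with $t<2D'R$. By \eqref{E:step} the process stops, leaving a chain of triples $(e,e',t)$ with $2D'R\le t\le3D'R$. By convexity, $e$ and $e'$ are within $1$ at time $2R$, so we have a $\rho/2$-chain.

Summing \eqref{E:step} gives $(1-\epsilon)\,d(c(R),e(t))\le t-R$. If $\alpha=\cangle_p(c(R),e(t))$, then $d(c(R),e(t))^2=(t-R)^2+4Rt\sin^2(\alpha/2)$. Hence
\[
4\sin^2(\alpha/2)\le3D'\bigl((1-\epsilon)^{-2}-1\bigr).
\]
Finally, $d_\partial(c(\infty),e(\infty))\le\max\{2\sin(\alpha/2),\rho\}$, which is less than any given $\delta$ once $\epsilon$ and then $\rho$ are small.
\end{proof}

The main theorem will be deduced from the following characterization.

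\begin{theorem}\label{T:impliesMain}
For a model $X$ without $3$-flats, the following are equivalent:
\begin{enumerate}
\item $\partial X$ does not have the halving property.
\item $X$ is narrowly separated.
\item $X$ is coarsely separated by a linearly flasque set.
\end{enumerate}
\end{theorem}

It remains to prove that (3) implies (2).

\section{Cycles and asymptotically full sets}\label{S:cycles}

\begin{definition}
A nonempty set $H\subset X$ is {\em asymptotically full} if for each $0<\epsilon<1$ there is a $\Lambda$ such that, for all $q\in H$ and $\eta\in\partial X$, some $q'\in H\cap B_\Lambda(q)$ satisfies
\begin{equation}\label{E:full}
b_\eta(q')-b_\eta(q)>(1-\epsilon)\,d(q,q')+1.
\end{equation}
\end{definition}

We will construct such a set as the overlap of two families of cycles.

By \cite[Proposition A]{On05}, $X$ is $G$-homotopy equivalent to a simplicial complex $K$ with a proper cocompact action of $G$. Thus $K$ is contractible, locally finite and finite dimensional. We regard each simplex as located at the image of its barycenter in $X$. Chains and cochains have rational coefficients.

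Since $K$ is uniformly contractible, the usual induction over skeleta gives two facts. A coarsely Lipschitz map from a subcomplex of $K$ to $X$ is approximated by a chain map into $C_*(K)$ sending vertices to vertices, with error depending only on the coarse Lipschitz constants. If two such maps are at distance at most $t$, their approximations are chain homotopic, with error depending only on those constants and $t$.

Simplex stabilizers are finite, so $C_*(K)$ is a finite complex of finitely generated projective $\mathbb{Q}G$-modules. So is its $\mathbb{Q}G$-dual, the complex $C_c^*(K)$ of finitely supported cochains. The latter is not acyclic, for otherwise it would be split exact, and so would $C_*(K)$. Let $n$ be the largest degree with $H_c^n(K)\ne0$, and let $Z_c^n$ be the module of $n$-cocycles. The finite exact sequence $0\to Z_c^n\to C_c^n\to C_c^{n+1}\to\cdots$ splits, so there is an equivariant linear retraction $\Pi\colon C_c^n\to Z_c^n$.

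Orient each $n$-simplex $\sigma$, and let $c_\sigma$ be the image under $\Pi$ of the cochain dual to $\sigma$. The {\em core} of a locally finite $n$-cycle $z$ is
\[
\core(z)=\{\sigma\mid c_\sigma(z)\ne0\},
\]
regarded as a subset of $X$. Clearly $\core(z+z')\subset\core(z)\cup\core(z')$.

\begin{lemma}\label{L:core}
There is a constant $M$ such that:
\begin{enumerate}
\item $\core(z)$ lies within $M$ of the support of $z$.
\item Every point of $X$ lies within $M$ of the core of some cycle.
\item If $\sigma\in\core(z)$, $\eta\in\partial X$ and $t\ge0$, then there is a $\tau\in\core(z)$ with $d(\phi_\eta(\tau,t),\sigma)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many orbits of simplices, so $c_\sigma$ is supported uniformly close to $\sigma$. This gives (1).

Every $c\in Z^n_c$ satisfies $c=\Pi c=\sum_\tau c(\tau)c_\tau$, so some $c_\sigma$ is not a coboundary in $C_c^*$. Locally finite chains form the full linear dual of $C^*_c$, so $c_\sigma(z)\ne0$ for some cycle $z$. Translating by $G$ gives (2).

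For (3), let $\Phi$ be a chain map approximating $\phi_\eta(\cdot,t)$. This map is $1$-Lipschitz, so the error is independent of $\eta$ and $t$. It is also at bounded distance from the identity, so $c=\Phi^*c_\sigma$ is finitely supported and cohomologous to $c_\sigma$ in $C^*_c$. Hence $0\ne c(z)=\sum_\tau c(\tau)c_\tau(z)$, and there is a $\tau\in\core(z)$ with $c_\sigma(\Phi\tau)\ne0$. Then $\phi_\eta(\tau,t)$ is uniformly close to $\sigma$.
\end{proof}

\begin{lemma}\label{L:split}
Let $S$ be closed and linearly flasque, and let $X-S=U\sqcup V$ with $U,V$ open. There is an $R$ such that every locally finite $n$-cycle is the sum of a cycle supported in $N_R(X-V)$ and a cycle supported in $N_R(X-U)$.
\end{lemma}

\begin{proof}
Given $z$, let $z'$ be its restriction to the simplices located in $U$. Then $\partial z'$ lies in a subcomplex $K'$ which is independent of $z$ and is contained in a bounded neighborhood of $S$. For each simplex $\tau$ of $K'$, choose a nearest point $\hat\tau\in S$.

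For integers $k\ge0$, let $\Phi_k\colon C_*(K')\to C_*(K)$ approximate $\tau\mapsto\psi(\hat\tau,k)$, with $\Phi_0$ the inclusion. Choose $P_k$ with $\partial P_k+P_k\partial=\Phi_k-\Phi_{k+1}$. Both $\Phi_k\tau$ and $P_k\tau$ can be taken uniformly close to $\psi(\hat\tau,k)\in S$. Only finitely many pairs $(\tau,k)$ have $\psi(\hat\tau,k)$ in a given ball. Thus $P=\sum_kP_k$ is defined on locally finite chains, and $\partial P+P\partial=\Phi_0$. The cycles $z_U=z'-P\partial z'$ and $z-z_U$ have the required supports.
\end{proof}

\begin{proposition}\label{P:findH}
Suppose $X$ is not narrowly separated, and $S$ is a linearly flasque set which coarsely separates $X$. Then a bounded neighborhood of $S$ contains an asymptotically full set.
\end{proposition}

\begin{proof}
Enlarging $S$, we may assume that $S,U,V$ are as in Lemma \ref{L:split}, and that $U$ and $V$ contain points arbitrarily far from $S$. Let $A$ be the union of the cores of the cycles supported in $N_R(X-V)$. Define $B$ in the same way using $X-U$. By Lemmas \ref{L:core}(2) and \ref{L:split}, the closed sets $N_M(A)$ and $N_M(B)$ cover $X$. Put
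\[
H=N_M(A)\cap N_M(B).
\]
By Lemma \ref{L:core}(1), $N_M(A)$ misses the points of $V$ farther than $R+2M$ from $S$, and $N_M(B)$ misses the corresponding points of $U$. Hence $H\subset N_{R+2M}(S)$. Neither closed set is all of the connected space $X$, so $H\ne\emptyset$.

Given $\epsilon$, take $\Lambda$ from Lemma \ref{L:uniform} with $r=1$ and $D'=2M$. Let $q\in H$ and $\eta\in\partial X$. By Lemma \ref{L:core}(3), there are $\eta$-ascending segments of length $\Lambda$ which start in $B_{2M}(q)$ and end in $A$ and in $B$ respectively. The path which Lemma \ref{L:uniform} provides between their ends must meet $H$. Any point of intersection lies in $B_{\Lambda+2M}(q)$ and satisfies \eqref{E:full}.
\end{proof}

\section{Full sets and quasi-isometries}\label{S:main}

We now pass to an asymptotic cone, where approximate extension of geodesics becomes exact.

\begin{definition}
A subset $H$ of a CAT(0) space $Z$ is {\em full} if, for all $q\in H$ and $a\in Z-\{q\}$, there is a ray $c\subset H$ from $q$ such that $[a,q]\cup c$ is a geodesic.
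\end{definition}

Note that $a$ is not required to lie in $H$. The next result says that in dimension two, a full set cannot be pushed off one of its points in a Lipschitz manner. Dimension means geometric dimension in the sense of Kleiner \cite{Kl99}. The proof occupies the last section.

\begin{theorem}\label{T:two}
Let $Z$ be a complete CAT(0) space of dimension at most $2$. Let $H\subset Z$ be a full set containing the basepoint $p$, and let $L\ge1$. There is no map $\psi\colon H\times[0,\infty)\to Z$ with $\psi(x,0)=x$ and
\begin{equation}\label{E:push}
d\bigl(\psi(x,s),\psi(y,t)\bigr)\le L\bigl(d(x,y)+|s-t|\bigr),\qquad|\psi(x,t)|\ge\frac{|x|+t}{L}.
\end{equation}
\end{theorem}

By \cite[Theorem C]{Kl99}, the largest dimension of a flat in a model equals the dimension of its asymptotic cones, and is a quasi-isometry invariant.

\begin{proposition}\label{P:noH}
In a model without $3$-flats, no asymptotically full set lies in a bounded neighborhood of a linearly flasque set.
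\end{proposition}

\begin{proof}
Otherwise, after enlarging the flasque set $S$, we have an asymptotically full $H\subset S$. Let $Z$ be an ultralimit of the pointed spaces $(X,d/k,p)$, and let $H_\omega\subset Z$ be the ultralimit of $H$. It contains the basepoint. The formula $((x_k),t)\mapsto(\psi(x_k,kt))$ defines a map satisfying \eqref{E:push}. To contradict Theorem \ref{T:two}, it is enough to show that $H_\omega$ is full.

Let $q=(q_k)$ with $q_k\in H$, and let $a=(a_k)\ne q$. Choose $\eta_k\in\partial X$ so that the ray from $q_k$ to $\eta_k$ meets $B_D(a_k)$. Then $h_k=b_{\eta_k}-b_{\eta_k}(q_k)$ satisfies $h_k(a_k)\le2D-d(a_k,q_k)$. Choose $\epsilon_k\to0$ so slowly that the associated constants satisfy $\Lambda_k/k\to0$.

Iterating \eqref{E:full} from $q_k$ gives a sequence in $H$ along which $h_k$ increases, in steps between $1$ and $\Lambda_k$. The distance between two of its terms is at most $(1-\epsilon_k)^{-1}$ times the increase in $h_k$. Let $c_k(t)$ be the first term with $h_k\ge kt$. Then $c(t)=(c_k(t))$ is a $1$-Lipschitz path in $H_\omega$ with $c(0)=q$. Since $h_k$ is $1$-Lipschitz, $d(a,c(t))\ge d(a,q)+t$. So $c$ is a ray extending $[a,q]$.
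\end{proof}

\begin{proof}[Proof of Theorem \ref{T:impliesMain}]
Conditions (1) and (2) are equivalent by Proposition \ref{P:halving}, and (2) implies (3) by Proposition \ref{P:flasque}. If (3) held and (2) failed, Proposition \ref{P:findH} would contradict Proposition \ref{P:noH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Neither space has a $3$-flat, and condition (3) of Theorem \ref{T:impliesMain} is preserved by quasi-isometries.
\end{proof}

\section{Limit sets of subgroups}\label{S:limit}

Let $G$ act geometrically on a model $X$, and let $C$ be a subgroup with limit set $\partial C$. We use the semicontinuity properties of angles from \cite[II.9.2, II.9.5]{BH99}. Recall that below $\pi$, the Tits metric agrees with the angular metric $\angle$.

\begin{lemma}\label{L:angle}
Suppose $\angle(\eta,\zeta)\le\theta$ for all $\zeta\in\partial C$, and let $\theta<\theta'<\pi$. For each $R$ there is an $N$ such that $\angle_x(\eta,q)<\theta'$ whenever $x\in N_R(Cp)$, $q\in Cp$ and $d(x,q)\ge N$.
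\end{lemma}

\begin{proof}
Otherwise take counterexamples $x_k,q_k$ with $d(x_k,q_k)\to\infty$. For suitable $\gamma_k\in C$, along a subsequence, $\gamma_kx_k\to x\in X$, $\gamma_k\eta\to\eta'$ and $\gamma_kq_k\to\zeta\in\partial C$. Upper semicontinuity of Alexandrov angles gives $\angle(\eta',\zeta)\ge\angle_x(\eta',\zeta)\ge\theta'$. But $\angle(\gamma_k\eta,\zeta)=\angle(\eta,\gamma_k^{-1}\zeta)\le\theta$, contradicting lower semicontinuity of $\angle$.
\end{proof}

\begin{proposition}\label{P:subgroup}
If $Cp$ lies in a narrow cone about $\eta$, then $\partial C$ lies in a Tits ball of radius less than $\pi$ about $\eta$. If $Cp$ lies in no narrow cone, then $Cp$ is asymptotically full, and $\partial C$ lies in no Tits ball of radius less than $\pi$.
\end{proposition}

\begin{proof}
Suppose $b_\eta(x)\le(1-\epsilon)|x|+r$ on $Cp$, and let $e$ be the ray from $p$ to some $\zeta\in\partial C$. By convexity, $b_\eta(e(t))\le(1-\epsilon)t$ for all $t$. The right derivative $-\cos\angle_{e(t)}(\eta,\zeta)$ of this convex function is therefore at most $1-\epsilon$. Letting $t\to\infty$ gives $\angle(\eta,\zeta)\le\arccos(\epsilon-1)<\pi$, by \cite[II.9.8]{BH99}.

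Now suppose $Cp$ lies in no narrow cone. For each $\epsilon$ and $\eta$, some $q'\in Cp$ satisfies \eqref{E:full} with $q=p$. The inequality is open in $\eta$, so for fixed $\epsilon$ finitely many $q'$ suffice. Translating by $C$ shows that $Cp$ is asymptotically full.

Assume that $\eta,\theta,\theta'$ are nevertheless as in Lemma \ref{L:angle}. Choose $\epsilon$ with $\pi-2\arccos(1-4\epsilon)>\theta'$. Let $\Lambda$ be the associated constant, and take $N$ from the lemma with $R=\Lambda$. Iterating \eqref{E:full} gives points $q_0,\dots,q_m\in Cp$, with $d_i=d(q_i,q_{i+1})\in[1,\Lambda]$ and $d(q_i,q_m)\ge m-i$. The numbers $\Delta_i=d(q_i,q_m)-d(q_{i+1},q_m)$ satisfy $\Delta_i\le d_i$ and
\[
\sum\Delta_i=d(q_0,q_m)\ge b_\eta(q_m)-b_\eta(q_0)\ge(1-\epsilon)\sum d_i.
\]
If $m$ is large, it follows that $\Delta_i\ge(1-2\epsilon)d_i$ for some $i\le m-N-\Lambda$.

Let $x$ be the midpoint of $[q_i,q_{i+1}]$. The function $d(\cdot,q_m)$ on $[x,q_{i+1}]$ and the function $b_\eta$ on $[x,q_i]$ each drop by at least $(1-4\epsilon)d_i/2$. By convexity and the first variation formula, both $\angle_x(q_{i+1},q_m)$ and $\angle_x(q_i,\eta)$ are at most $\arccos(1-4\epsilon)$. Hence $\angle_x(\eta,q_m)>\theta'$, although $d(x,q_m)\ge N$. This is a contradiction.
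\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Limit}]
By Proposition \ref{P:subgroup}, an orbit of $C$ in $Y$ lies in a narrow cone. An equivariant quasi-isometry then places $Cp\subset X$ in a bounded neighborhood of a linearly flasque set. By Proposition \ref{P:noH}, $Cp$ is not asymptotically full. Now apply Proposition \ref{P:subgroup} in $X$.
\end{proof}

We obtain an obstruction of the kind studied in \cite{MR99,MR01}, in which the subgroup need not be convex, undistorted or finitely generated.

\begin{corollary}
Suppose $X$ has no $3$-flat and $\partial C$ lies in a Tits ball of radius less than $\pi$. Suppose also that some $X-N_R(Cp)$ has three components containing points arbitrarily far from $Cp$. Then no model quasi-isometric to $G$ has locally connected boundary.
\end{corollary}

\begin{proof}
By Proposition \ref{P:subgroup}, $N_R(Cp)$ lies in a narrow cone $J$ about a point $\eta$ to which Lemma \ref{L:angle} applies. By that lemma, no ray to $\eta$ stays in a bounded neighborhood of $Cp$. Any two rays to $\eta$ are at bounded distance, so at most one component of $X-N_R(Cp)$ contains such a ray.

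Let $U$ be either of two given components containing no ray to $\eta$. Take an $\eta$-ascending ray starting in $U$ very far from $Cp$. Extended backwards, it meets $N_R(Cp)$ at a point $x$. If the ray itself met $N_R(Cp)$, there would be a $q\in Cp$ far from $x$ with $\angle_x(\eta,q)$ close to $\pi$, contrary to Lemma \ref{L:angle}. So two components contain $\eta$-ascending rays, and $J$ coarsely separates $X$. Apply Proposition \ref{P:halving} and Theorem \ref{T:Main}.
\end{proof}

\section{Remarks}\label{S:Remarks}

What separates the halving property from local connectivity is a matter of summability. Let $\delta(\rho)$ be the infimum of the admissible $\delta$ for a given $\rho$. The halving property says that $\delta(\rho)\to0$. If $\sum_k\delta(2^{-k})<\infty$, repeated halving converges to small paths and $\partial X$ is locally connected. Our compactness arguments give no rate, and we have not excluded the possibility that successive chains drift slowly away. We know of no model whose boundary has the halving property without being locally connected. By Theorem \ref{T:Main}, any group without $3$-flats for which local connectivity depends on the model must supply one.

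The hypothesis on flats enters only through Proposition \ref{P:noH}. The results of Sections \ref{S:narrow} and \ref{S:cycles}, other than Theorem \ref{T:impliesMain}, hold for every model, as does Proposition \ref{P:subgroup}. We do not know whether Theorems \ref{T:Main} and \ref{T:Limit} hold in the presence of $3$-flats.

\section{Full sets in dimension two}\label{S:two}

It remains to prove Theorem \ref{T:two}. The map $\psi$ gives a preferred way to travel around $p$ from one ray of $H$ to another, through a bounded total angle. We will use fullness to increase this angle by a definite amount.

Let $Z$ be a complete CAT(0) space of dimension at most $2$. Write $\Sigma_x$ for the space of directions at $x$, and $\log_x\colon Z-\{x\}\to\Sigma_x$ for the natural map. We need the following facts.

\begin{enumerate}
\item[(a)] $H_3(O,O')=0$ for all open sets $O'\subset O\subset Z$ \cite[Theorem A]{Kl99}. Hence $H_2(O)=0$ for every open set $O$.
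\item[(b)] Ultralimits of rescalings of $Z$ have dimension at most $2$ \cite[Lemma 11.1]{Ly05}.
\item[(c)] $\log_x$ is a homotopy equivalence \cite[Section 3]{Kr11}.
\item[(d)] If $x\notin[y,y']$, then $\log_x[y,y']$ has length at most $\cangle_x(y,y')<\pi$, by Alexandrov's lemma. On paths at distance at least $R$ from $x$, the map $\log_x$ multiplies length by at most $1/R$.
\item[(e)] The universal cover of each component of $\Sigma_x$ is an $\mathbb{R}$-tree. Its segments of length at most $\pi$ project isometrically, and essential loops in $\Sigma_x$ have length at least $2\pi$.
\end{enumerate}

For (e), note that $\Sigma_x$ is CAT(1) of dimension at most $1$, so all its angles are $0$ or $\pi$. Projecting a vertex of a small triangle to the opposite side shows that the triangle is a tripod. Thus $\Sigma_x$ is locally an $\mathbb{R}$-tree, and the claims follow from the Cartan--Hadamard theorem and the CAT(1) condition. We write $T_x$ for the universal cover of the component under consideration.

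Fix $L$, and call a counterexample $(Z,H,p,\psi)$ to Theorem \ref{T:two} a {\em pushing}. By (b), an asymptotic cone of a pushing, based at $p$, is a pushing.

For $x,y\in H-\{p\}$ put $T=L^2(|x|+|y|)$. The {\em route} $\beta(x,y)$ is the path which follows $\psi(x,\cdot)$ until time $T$, then the geodesic to $\psi(y,T)$, and then $\psi(y,\cdot)$ back to $y$. It depends continuously on $(x,y)$, and \eqref{E:push} gives
\begin{equation}\label{E:route}
d\bigl(p,\beta(x,y)\bigr)\ge\min(|x|,|y|)/L.
\end{equation}
Increasing $T$ to a large common value shows that $\beta(x,y)\beta(y,y')$ is homotopic to $\beta(x,y')$ in $Z-\{p\}$. So $\log_p$ has a lift $\ell\colon H-\{p\}\to T_p$ such that each $\log_p\beta(x,y)$ lifts to a path from $\ell(x)$ to $\ell(y)$. By continuity of routes, $\ell$ is constant on each ray from $p$ in $H$.

\begin{definition}
The {\em spread} of two rays $c,c_0\subset H$ from $p$ is the distance between $\ell(c)$ and $\ell(c_0)$ in $T_p$. Let $E^*$ be the supremum of all spreads in all pushings.
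\end{definition}

\begin{proposition}\label{P:bounds}
If a pushing exists, then $3\pi/2\le E^*\le6L^4$.
\end{proposition}

\begin{proof}
The route $\beta(c(1),c_0(1))$ has length at most $6L^3$, so the upper bound follows from \eqref{E:route} and (d).

By fullness, $H$ contains two opposite rays $c_0,c_1$ from $p$, and their spread is at least $\pi$. The midpoint $w$ of $[\ell(c_0),\ell(c_1)]$ lies on the lifted route between them, so it covers $\log_pa$ for some $a\in Z$. Extend $[a,p]$ by a ray $c_2\subset H$. Then $d(w,\ell(c_2))\ge\pi$. As $T_p$ is a tree, $w$ lies between $\ell(c_2)$ and one of $\ell(c_0),\ell(c_1)$. That pair has spread at least $3\pi/2$.
\end{proof}

\begin{lemma}\label{L:polygon}
Let $c,c_0$ have spread $E$, and let $\omega\colon[0,E]\to T_p$ be the geodesic from $\ell(c)$ to $\ell(c_0)$. Let $0=s_0<\dots<s_m=E$ have mesh less than $\delta<1/10$. For small $s>0$ there is a geodesic polygon $A$ with vertices $x_0=c(s),x_1,\dots,x_m=c_0(s)$ such that:
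\begin{enumerate}
\item $\log_pA$ has a lift sending $x_i$ to $\omega(s_i)$, on which each side has length less than $\delta$.
\item $A$ is homotopic to $\beta(x_0,x_m)$ in $Z-\{p\}$, relative to its ends.
\item $A$ has length at most $(E+\delta)s$, and $d(p,A)\ge(1-\delta)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\omega(s_i)$ lies on a lifted route, so it covers the direction of a geodesic from $p$. Use $c$ and $c_0$ for the first and last of these geodesics, and take $x_i$ at distance $s$ along them. As $s\to0$, we have $\cangle_p(x_{i-1},x_i)\to s_i-s_{i-1}$. This gives (3), and together with (d) and (e) it gives (1). The paths in (2) have lifts with the same ends, so they are homotopic by (c).
\end{proof}

Let $\kappa=1/(4L)$. In a Euclidean triangle whose sides of lengths $1$ and $\kappa$ enclose the angle $\pi/4$, let $\nu>0$ be the angle opposite the side $\kappa$. It depends only on $L$.

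For the next two lemmas, fix a pushing, rays $c,c_0$ of spread $E>5\pi/4$, and a polygon $A$ as in Lemma \ref{L:polygon} with $s_j=5\pi/4$ for some $j$. Choose $r>0$ so small that $A$ and the homotopy in part (2) miss $B_r(p)$, and put $z=c(r)$. Let $A'$ be the part of $A$ from $x_0$ to $x_j$, and let $\lambda$ be the loop $[p,x_0]\cdot A'\cdot[x_j,p]$.

\begin{lemma}\label{L:u}
There is a point $u\notin\lambda$ such that $|u|=\kappa r$, $\angle_p(u,z)=\pi/4$, $\angle_p(u,x_j)\ge\pi-2\delta$, and $\lambda$ is essential in $Z-\{u\}$.
\end{lemma}

\begin{proof}
Let $f\colon Z\to\mathbb{R}^2$ send $x$ to the point with polar coordinates $(|x|,\angle_p(x,z))$, and let $v$ have polar coordinates $(\kappa r,\pi/4)$. By (e), the directions covered by $\omega(0)$ and $\omega(t)$ are at distance $t$ for $t\le\pi$, and at distance at least $3\pi/4$ for $\pi\le t\le5\pi/4$. So $f\lambda$ leaves the origin at angle $0$, travels in the closed upper half-plane outside radius $r$, and returns at an angle of at least $3\pi/4$. It winds once around $v$. Thus $\lambda$ does not bound in $Z-f^{-1}(v)$.

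Let $\Delta$ be the union of the geodesics from $p$ to $A'$. It is compact and contractible, and contains $\lambda$. Put $Q=\Delta\cap f^{-1}(v)$. Suppose $\lambda$ bounds in $Z-\{u\}$ for every $u\in Q$. Then $Q$ is covered by finitely many open balls, with union $W$ say, such that $\lambda$ bounds in the complement of the closure of each. It also bounds in the open set $Z-(f^{-1}(v)-W)$, which contains $\Delta$. By (a) and the Mayer--Vietoris sequence, a $1$-cycle which bounds in two open sets bounds in their intersection. Hence $\lambda$ bounds in $Z-f^{-1}(v)$, a contradiction.

So $\lambda$ is essential in $Z-\{u\}$ for some $u\in Q$. The direction of $u$ is within $\delta$ of the one covered by some $\omega(t)$ with $t\le5\pi/4$. Since $\angle_p(u,z)=\pi/4$, we must have $|t-\pi/4|\le\delta$. The directions covered by $\omega(\pi/4)$ and $\omega(5\pi/4)$ are at distance $\pi$, and the remaining inequality follows.
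\end{proof}

Using fullness, extend $[u,z]$ by a ray $c'\subset H$ from $z$. Along it, $|c'(t)|\ge t+r-2\kappa r\ge r/2$.

\begin{lemma}\label{L:long}
Let $R>|x_0|$, and let $\Gamma$ be a path homotopic to $\beta(c'(R),c_0(R))$ in $Z-\{p,u\}$, relative to its ends. If $\Gamma$ stays at distance at least $R'$ from $p$ and $u$, then its length is at least $(E+\nu-10\delta)R'$.
\end{lemma}

\begin{proof}
Let $P$ be the path which follows $c'$ from $c'(R)$ to $z$, then $c$ to $x_0$, then $A$, and then $c_0$ to $c_0(R)$. Slide the ends of $\beta(x_0,x_m)$ along $P$ to the ends of $P$. They remain in $H$ at distance at least $r/2$ from $p$, so by \eqref{E:route} the routes remain at distance at least $2\kappa r$ from $p$. By the choice of $r$, it follows that $P$ is homotopic to $\Gamma$ in $Z-\{p,u\}$.

View the homotopy as a map $h$ of a disc whose boundary consists of two arcs, $P$ and $\Gamma$, meeting at two corners. Lift $\log_p\circ h$ and $\log_u\circ h$ to maps $\ell_p$ and $\ell_u$ into $T_p$ and $T_u$, with $\ell_p$ extending the given lift on $A$. Put $w=\omega(5\pi/4)$. Before $x_0$, the path $\ell_p(P)$ stays within $\pi$ of $\omega(0)$, by (d). After $x_m$ it equals $\omega(E)$. So $\ell_p^{-1}(w)$ meets $P$ only on $A$, and it separates the two corners. Since the disc is unicoherent, one of its components separates the corners. This component meets $\Gamma$ at a point $y$ and $A$ at a point $y'$.

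Let $F$ be the union of that component with the part of $A$ between $y'$ and $x_j$. Then $F$ is connected, and $\ell_p(F)$ lies within $2\delta$ of $w$. For $x\in h(F)$, Lemma \ref{L:u} gives $\angle_p(x,u)\ge\pi-4\delta$, and hence $\angle_u(x,p)\le4\delta$. By (e), $\ell_u(F)$ has diameter at most $8\delta$. In particular,
\begin{equation}\label{E:close}
d\bigl(\ell_u(y),\ell_u(x_j)\bigr)\le8\delta.
\end{equation}

Next let $\theta=d(\ell_u(z),\ell_u(x_j))$. By (c), the loop $\log_u\lambda$ is essential. We estimate its three parts. The part from $z$ to $x_j$ is homotopic to a path of length $\theta$. The part from $x_j$ to $p$ stays within $2\delta$ of $\log_up$, because $\angle_p(u,x_j)\ge\pi-2\delta$, so it is homotopic to a path of length at most $2\delta$. The part from $p$ to $z$ has length at most $\cangle_u(p,z)$. Since $|u|=\kappa|z|$ and $\cangle_p(u,z)\ge\pi/4$, plane geometry gives $\cangle_u(p,z)\le3\pi/4-\nu$. By (e), we conclude that
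\begin{equation}\label{E:theta}
\theta\ge2\pi-2\delta-\left(\frac{3\pi}4-\nu\right)=\frac{5\pi}4+\nu-2\delta.
\end{equation}

Now cut $\Gamma$ at $y$, and view the first piece from $u$ and the second from $p$. The map $\ell_u$ is constant along $c'$. So by \eqref{E:close} and \eqref{E:theta}, it moves at least $5\pi/4+\nu-10\delta$ along the first piece. Along the second piece, $\ell_p$ moves from $w$ to $\omega(E)$, a distance of $E-5\pi/4$. Adding these and applying (d) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Suppose a pushing exists, and fix a small $\delta$. By Proposition \ref{P:bounds}, we can carry out the construction above with $E>E^*-\delta>5\pi/4$. Let $Z'$ be an ultralimit of $(Z,d/k,p)$, with its induced pushing and basepoint $p'$. The rays $c'$ and $c_0$ determine two rays from $p'$ in the limit of $H$, with some spread $E'\le E^*$.

Apply Lemma \ref{L:polygon} to these rays, obtaining a number $s$, a polygon, and a homotopy. The homotopy has compact image, so it misses some ball $B_\sigma(p')$. Triangulate its domain finely, represent the images of the vertices by sequences in $Z$, and fill in the triangles by geodesic coning. The routes $\beta(c'(sk),c_0(sk))$ are uniformly Lipschitz after rescaling, and their ultralimit is the corresponding route in $Z'$. So for arbitrarily large $k$ we obtain a polygon $\Gamma$ in $Z$ which is homotopic to $\beta(c'(sk),c_0(sk))$ outside $B_{\sigma k/2}(p)$, has length at most $(E'+2\delta)sk$, and stays at distance at least $(1-2\delta)sk$ from $p$ and $u$. Lemma \ref{L:long} now gives
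\[
E^*+2\delta\ge E'+2\delta\ge(1-2\delta)(E^*+\nu-11\delta).
\]
Since $E^*$ is finite and $\nu>0$ does not depend on $\delta$, this is false for small $\delta$.
\end{proof}

\end{document}
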